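\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\dG}{\mathrm{d}\Gamma}
\newcommand{\Pf}{P_{\mathrm f}}
\newcommand{\an}{\mathsf{a}}
\newcommand{\one}{\mathbf{1}}

\title{The Spectrum of a Model for Quantum Friction: a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A quantum particle coupled to a homogeneous medium of independent vibration fields is expected to lose its momentum. De Bi\`evre, Faupin and Schubnel described the spectrum of this system at fixed total momentum, using the spectral renormalization group and singular Mourre theory. We give a short proof of their theorem that uses neither. The main step is a bound on the number of bosons, valid for every vector of the singular spectral subspace, which follows from the pull-through formula and Hardy's inequality. The proof gives explicit constants and needs a weaker infrared condition.
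\end{abstract}

\maketitle

\section{Introduction}

A particle that excites the medium through which it travels is slowed down, and one expects it to end up at rest. Bruneau and De Bi\`evre \cite{BDB} gave a Hamiltonian description of this effect. Their medium consists of independent wave fields, one at each point $x\in\R^d$, which propagate in an auxiliary variable in $\R^3$. Since nothing propagates in the $x$-direction, the frequency $|k|$ of a wave does not depend on the momentum $\xi$ that it carries. The medium can therefore absorb any momentum at an arbitrarily small cost in energy.

The quantized model was studied by Bruneau \cite{Br} for a confined particle, and by De Bi\`evre, Faupin and Schubnel \cite{DFS} in the translation invariant case. The main theorem of \cite{DFS} says that the spectrum at total momentum $P$ is a half-line independent of $P$. At weak coupling, there is a unique ground state for $P=0$, the spectrum is otherwise absolutely continuous, and the eigenvalue $P^2$ of the uncoupled system disappears for $P$ away from $0$. Our purpose is to prove all of this by elementary means. No result of \cite{DFS} is used.

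Section \ref{sec:model} contains the model, the theorem, and a comparison with earlier work. The three parts of the theorem are proven in Sections \ref{sec:i}, \ref{sec:ii} and \ref{sec:iii}. The domain questions in the pull-through formula are settled in Appendix \ref{app}.

\section{The quantum model}\label{sec:model}

\subsection{The Hamiltonian at fixed total momentum}

Let $\F$ be the symmetric Fock space over $\mathfrak h=\mathrm L^2(\R^3\times\R^d,\rd k\,\rd\xi)$, with vacuum $\Omega$, number operator $N$ and field momentum $\Pf=\dG(\xi)$. We write $\Phi(f)=a^*(f)+a(f)$. The coupling function is
\[
h(k,\xi)=|k|^\mu\,\hat\rho_1(\xi)\,\hat\rho_2(k),\qquad \mu>-1,
\]
where $\rho_1\in\mathcal S(\R^d)$ and $\rho_2\in\mathcal S(\R^3)$ are radial. For $g\in\R$ and $P\in\R^d$, the Hamiltonian is
\[
H(P)=(P-\Pf)^2+\dG(|k|)+g\Phi(h).
\]
We shall also use a massive version. For $m\ge0$, set
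\[
\omega_m=|k|+m,\qquad T_m(P)=(P-\Pf)^2+\dG(\omega_m),\qquad H_m(P)=T_m(P)+g\Phi(h).
\]
The index $m$ is dropped when $m=0$. We recall the standard relations
\begin{equation}\label{eq:basic}
\|a(f)\psi\|\le\|\omega_m^{-1/2}f\|\,\|\dG(\omega_m)^{1/2}\psi\|,\qquad
\|a^*(f)\psi\|^2=\|f\|^2\|\psi\|^2+\|a(f)\psi\|^2 .
\end{equation}
Since $\mu>-1$, both $h$ and $|k|^{-1/2}h$ lie in $\mathfrak h$. By the Kato--Rellich theorem, $H_m(P)$ is self-adjoint and bounded below on the domain of $T_m(P)$, which does not depend on $P$. The space $\mathcal C$ of vectors with finitely many non-zero components, each of bounded support, is a core for the multiplication operator $T_m(P)$, and hence for $H_m(P)$.

\subsection{The pull-through formula}

Let $\widetilde\F=\mathfrak h\otimes\F=\mathrm L^2(\R^{3+d};\F)$. For $\psi\in\F$, define $\an\psi$ by
\[
\big(\an\psi(k,\xi)\big)^{(n)}=\sqrt{n+1}\;\psi^{(n+1)}(k,\xi;\,\cdot\,).
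\]
For any measurable function $\theta(k,\xi)$ we then have
\begin{equation}\label{eq:number}
\|\theta\an\psi\|^2_{\widetilde\F}=\|\dG(|\theta|^2)^{1/2}\psi\|^2\in[0,\infty].
\end{equation}
In particular $\|\an\psi\|=\|N^{1/2}\psi\|$. On $\widetilde\F$ we consider the self-adjoint operator
\[
\widetilde H_m(P)=\int^\oplus_{\R^{3+d}}\big(H_m(P-\xi)+\omega_m(k)\big)\,\rd k\,\rd\xi .
\]
The following form of the well-known pull-through formula (see e.g.\ \cite{Fr}) is proven in Appendix \ref{app}.

\begin{lemma}\label{lm:pull}
Let $m\ge0$, and let $\theta$ be a bounded measurable function with $|\theta|^2\le C\omega_m$. Then $\theta\an$ is bounded from $\D(H_m(P))$, with the graph norm, to $\widetilde\F$. If $\psi\in\D(H_m(P)^2)$, then $\theta\an\psi\in\D(\widetilde H_m(P))$ and
\begin{equation}\label{eq:pull}
\widetilde H_m(P)\,\theta\an\psi=\theta\an H_m(P)\psi-g\,\theta h\otimes\psi .
\end{equation}
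\end{lemma}

\subsection{Main result--Discussion}

Regard $\hat\rho_2$ as a function of $\omega=|k|$, and set
\[
r(\omega)=\sqrt{4\pi}\,\omega^{1+\mu}\hat\rho_2(\omega)\quad(\omega>0),\qquad r(\omega)=0\quad(\omega\le0).
\]
If $\mu>-1/2$, then $r$ belongs to the Sobolev space $\mathrm H^1(\R)$, and we define, with $\mathrm L^2$ norms,
\[
\alpha=2\|r'\|\,\|\hat\rho_1\|,\qquad \beta=4\|r'\|^2\,\big\||\xi|^{1/2}\hat\rho_1\big\|^2 .
\]

\begin{theorem}\label{thm:main}
The operators $H(P)$ have the following properties.
\begin{itemize}
\item[(i)] Let $\mu>-1$ and $g\in\R$. There is $E_g\le0$ such that, for all $P\in\R^d$,
\[
\sigma(H(P))=\sigma_{\mathrm{ess}}(H(P))=[E_g,\infty).
\]
\item[(ii)] Let $\mu>-1/2$ and $\alpha|g|<1$. Then $E_g$ is a simple eigenvalue of $H(0)$.
\item[(iii)] Let $\mu>-1/2$ and $\alpha|g|<1$. Then $\sigma_{\mathrm{pp}}(H(0))=\{E_g\}$ and, for all $P\in\R^d$,
\[
\sigma_{\mathrm{ac}}(H(P))=[E_g,\infty),\qquad \sigma_{\mathrm{sc}}(H(P))=\emptyset .
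\]
If moreover $\hat\rho_1$ and $\hat\rho_2$ vanish nowhere, $g\ne0$ and $|P|>\beta g^2$, then $\sigma_{\mathrm{pp}}(H(P))=\emptyset$.
\end{itemize}
\end{theorem}

This contains \cite[Theorem 3.1]{DFS}. There, (ii) and (iii) are stated for $|g|\le g_c$, part (iii) assumes $\mu>1/2$, and eigenvalues are excluded for $0<\nu_1<|P|<\nu_2$. To recover these statements, take any $g_c>0$ with $\alpha g_c<1$ and, for the last one, $\beta g_c^2\le\nu_1$. No upper bound $\nu_2$ is needed. The extension of (iii) to $\mu>-1/2$ was mentioned in \cite{DFS} as a possibility.

Our method does not give the limiting absorption principle or the local decay estimates of \cite[Section 6]{DFS}, which are not part of that theorem. Duerinckx and Shirley \cite{DS} have since constructed, for $P\neq0$, a conjugate operator to which regular Mourre theory applies. It allows all $\mu>-1$ and leads to a description of the resonance near the uncoupled eigenvalue, but their Mourre estimate does not reach the bottom of the spectrum.

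\subsection{Strategy of the proof}

For (i), we add to an approximate eigenvector one boson concentrated near a point $(k,\xi)$. This is the usual construction of Weyl sequences (see e.g.\ \cite{DG,MS}). Here it also gives the independence of $P$, so the partition of unity in Fock space used in \cite{DFS} can be dispensed with.

For (ii), we give the bosons a mass and combine the pull-through formula with Gross's energy inequality \cite{Gr}, as Hasler and Siebert \cite{HaSi} do for the Pauli--Fierz model at zero momentum. In place of their compactness argument, we show that the overlap with the vacuum survives in a weak limit, an idea that goes back to \cite{AH,BFS}. We use only approximate ground states of the massive operator, so no spectral gap has to be established. This replaces the renormalization group analysis of \cite{DFS}.

For (iii), we show that every vector $\psi$ of the singular subspace satisfies
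\begin{equation}\label{eq:idea}
\|N^{1/2}\psi\|\le\alpha|g|\,\|\psi\|.
\end{equation}
If $\alpha|g|<1$, no such $\psi\neq0$ is orthogonal to $\Omega$, so the singular subspace has dimension at most one. The reason for \eqref{eq:idea} is that a singular vector contains neither incoming nor outgoing radiation. The future then controls the bosons on one side of the interaction region, and the past controls those on the other side. Comparing the two resulting formulas shows that an eigenvector has zero velocity, which replaces second order perturbation theory.

The closest precedents are the following. That asymptotic annihilation operators vanish on bound states is classical \cite{HK,DG}, and Hiroshima \cite{Hi} used this to bound the boson number and the multiplicity of ground states. For eigenvectors, bounds of the type \eqref{eq:idea} follow from the virial theorem and are used to count eigenvalues by H\"ubner and Spohn \cite{HuSp}, and in \cite{DFS}. Extending the frequency variable to the whole line is a device of Jak\v si\'c and Pillet \cite{JP}, used in \cite{DJ} to exclude singular continuous spectrum through resolvent estimates. What we have not found in the literature is the use of both time directions to obtain \eqref{eq:idea} on the entire singular subspace. This is what makes resolvent estimates unnecessary.

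\section{Proof of (i): Location of the spectrum}\label{sec:i}

\begin{lemma}\label{lm:weyl}
Let $P,P'\in\R^d$ and $k_0\in\R^3$. If $\lambda\in\sigma(H(P'))$, then $\lambda+|k_0|\in\sigma(H(P))$.
\end{lemma}

\begin{proof}
Given $\varepsilon>0$, choose a unit vector $\varphi\in\mathcal C$ such that $\zeta=(H(P')-\lambda)\varphi$ has norm at most $\varepsilon$. Let $f_\delta\in\mathfrak h$ be normalized and supported in the ball $B_\delta$ of radius $\delta$ around $(k_0,P-P')$. By \eqref{eq:basic}, $\|a^*(f_\delta)\varphi\|\ge1$. The canonical commutation relations give
\[
\big(H(P)-\lambda-|k_0|\big)a^*(f_\delta)\varphi=a^*(f_\delta)\zeta+g\langle h,f_\delta\rangle\varphi+R_\delta ,
\]
where $R_\delta=T(P)a^*(f_\delta)\varphi-a^*(f_\delta)(T(P')+|k_0|)\varphi$. The $(n+1)$-th component of $R_\delta$ is $\sqrt{n+1}$ times the symmetrization of
\[
\big[(P-\xi-\Xi)^2-(P'-\Xi)^2+|k|-|k_0|\big]\,f_\delta(k,\xi)\,\varphi^{(n)},\qquad \Xi=\xi_1+\dots+\xi_n .
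\]
The bracket is $O(\delta)$ on the support of $f_\delta\otimes\varphi^{(n)}$, so $R_\delta\to0$ as $\delta\to0$. Moreover, $|\langle h,f_\delta\rangle|\le\|\one_{B_\delta}h\|\to0$ and $\|a(f_\delta)\zeta\|\le\|\one_{B_\delta}\an\zeta\|\to0$. By \eqref{eq:basic}, the norm of the right-hand side tends to $\|\zeta\|\le\varepsilon$. Weyl's criterion concludes the proof.
\end{proof}

Thus $\sigma(H(P'))+[0,\infty)\subset\sigma(H(P))$ for all $P$ and $P'$. All these spectra are therefore equal to the same half-line $[E_g,\infty)$. It has no isolated point, so it is also the essential spectrum. Finally, $E_g\le\langle\Omega,H(0)\Omega\rangle=0$. This proves (i).

\section{Proof of (ii): A ground state at zero momentum}\label{sec:ii}

In this section we prove existence. Simplicity of the eigenvalue will follow from Theorem \ref{thm:sing}.

\begin{theorem}\label{thm:gs}
Let $\mu>-1/2$ and $\alpha|g|<1$. Then $E_g$ is an eigenvalue of $H(0)$.
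\end{theorem}

\subsection{The energy inequality}

We use the Schr\"odinger representation of Fock space \cite[Chapter I]{Si}. Given a conjugation $J$ on $\mathfrak h$, one can identify $\F$ with the $\mathrm L^2$ space of a probability measure so that the following holds. If $Jf=f$, then $\Phi(f)$ is multiplication by a real function. If $b$ is a contraction on $\mathfrak h$ commuting with $J$, then $\Gamma(b)$ preserves positivity, and hence $|\Gamma(b)\psi|\le\Gamma(b)|\psi|$. The next lemma is Gross's inequality \cite{Gr} for our model.

\begin{lemma}\label{lm:gross}
Let $e_m=\inf\sigma(H_m(0))$. Then $H_m(P)\ge e_m$ for all $P\in\R^d$.
\end{lemma}

\begin{proof}
Let $\tau=h/|h|$, with $\tau=1$ where $h=0$. This function is even in $\xi$, so $Jf(k,\xi)=\tau(k,\xi)^2\,\overline{f(k,-\xi)}$ defines a conjugation. It fixes $h$ and commutes with $e^{-t\omega_m-\ii x\cdot\xi}$ for $t>0$ and $x\in\R^d$. Since
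\[
e^{-tT_m(P)}=(4\pi t)^{-d/2}\int_{\R^d}e^{-x^2/4t}\,e^{\ii x\cdot P}\,\Gamma\big(e^{-t\omega_m-\ii x\cdot\xi}\big)\,\rd x,
\]
we get $\langle\psi,e^{-tT_m(P)}\psi\rangle\le\langle|\psi|,e^{-tT_m(0)}|\psi|\rangle$. Let $\psi\in\D(H_m(P))$. Subtract both sides from $\|\psi\|^2$, divide by $t$ and let $t\downarrow0$. This shows that $|\psi|$ is in the form domain of $T_m(0)$, and that
\[
\|T_m(0)^{1/2}|\psi|\|^2\le\langle\psi,T_m(P)\psi\rangle .
\]
The multiplication operator $\Phi(h)$ has the same expectation in $\psi$ and in $|\psi|$. Hence $\langle\psi,H_m(P)\psi\rangle\ge e_m\|\psi\|^2$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:gs}}

Let $m>0$. Since $H_m(0)=H(0)+mN$ and $\mathcal C\subset\D(N)$ is a core for $H(0)$, we have $e_m\downarrow E_g$ as $m\downarrow0$. Let $\mathcal V_m$ be the spectral subspace of $H_m(0)$ for the interval $[e_m,e_m+m^2]$, and set $\delta_m=e_m+m^2-E_g$, which tends to $0$. Then
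\begin{equation}\label{eq:Vm}
\langle\varphi,(H(0)-E_g)\varphi\rangle+m\|N^{1/2}\varphi\|^2\le\delta_m\|\varphi\|^2,\qquad\varphi\in\mathcal V_m,
\end{equation}
and both terms on the left are non-negative.

Choose a unit vector $\psi_m\in\mathcal V_m$. The vector $\varphi_m=(H_m(0)-e_m)\psi_m$ lies in $\mathcal V_m$ and has norm at most $m^2$, so $\|\an\varphi_m\|\le m^{3/2}\delta_m^{1/2}$ by \eqref{eq:Vm}. Lemma \ref{lm:pull} with $\theta=1$ gives
\[
\big(\widetilde H_m(0)-e_m\big)\an\psi_m=\an\varphi_m-g\,h\otimes\psi_m .
\]
By Lemma \ref{lm:gross}, the fiber of $\widetilde H_m(0)-e_m$ at $(k,\xi)$ is bounded below by $|k|+m$. Therefore
\[
\|N^{1/2}\psi_m\|\le m^{-1}\|\an\varphi_m\|+|g|\,\big\||k|^{-1}h\big\|\le(m\delta_m)^{1/2}+\alpha|g| .
\]
Here we used $\||k|^{-1}h\|=\|r/\omega\|\,\|\hat\rho_1\|$ and Hardy's inequality $\|r/\omega\|\le2\|r'\|$ \cite[Theorem 327]{HLP}. Since $|\langle\Omega,\psi_m\rangle|^2\ge1-\|N^{1/2}\psi_m\|^2$, a weak limit $\psi$ of $\psi_m$ along a sequence $m\to0$ satisfies
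\[
|\langle\Omega,\psi\rangle|^2\ge1-\alpha^2g^2>0 .
\]
By \eqref{eq:Vm}, $(H(0)-E_g)^{1/2}\psi_m\to0$. The graph of a closed operator is weakly closed, so $(H(0)-E_g)^{1/2}\psi=0$. Thus $\psi$ is a ground state. \qed

\section{Proof of (iii): The singular subspace}\label{sec:iii}

Throughout this section $\mu>-1/2$ and $P\in\R^d$ are fixed, and we write $H=H(P)$ and $\widetilde H=\widetilde H(P)$. The singular subspace $\mathcal S$ of $H$ is the sum of its pure point and singular continuous subspaces. It consists of the vectors $\psi$ such that $\psi=\one_B(H)\psi$ for some Borel set $B$ of Lebesgue measure zero. We set $\mathcal S_R=\one_{[-R,R]}(H)\mathcal S$.

\begin{theorem}\label{thm:sing}
\begin{itemize}
\item[(a)] If $\alpha|g|<1$, then $\dim\mathcal S\le1$.
\item[(b)] Suppose that $\hat\rho_1$ and $\hat\rho_2$ vanish nowhere and that $g\ne0$. If $H$ has an eigenvalue, then $|P|\le\beta g^2$.
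\end{itemize}
\end{theorem}

\subsection{Polar coordinates}

Let $\mathcal K=\mathrm L^2(S^2\times\R^d;\F)$, with the normalized measure on $S^2$. Let $K$ be the self-adjoint operator on $\mathcal K$ whose fiber at $(n,\xi)$ is $H(P-\xi)$. The map $\eta\mapsto\sqrt{4\pi}\,\omega\,\eta(\omega n,\xi)$ identifies $\widetilde\F$ with $\mathrm L^2((0,\infty),\rd\omega;\mathcal K)$. In this representation,
\[
\widetilde H=\omega+K,\qquad (h\otimes\psi)(\omega)=r(\omega)\,\hat\rho_1\otimes\psi .
\]
The operator $\widetilde H$ is purely absolutely continuous. Indeed, let $B$ be a Borel null set and let $\nu$ be the spectral measure of $\zeta\in\mathcal K$ for $K$. Then
\[
\|\one_B(\widetilde H)(f\otimes\zeta)\|^2=\int\rd\nu(E)\int_0^\infty|f(\omega)|^2\,\one_B(\omega+E)\,\rd\omega=0,
\]
and the product vectors are total.

We extend functions of $\omega$ by zero to $\R$, and use the unitary Fourier transform
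\[
\check v(y)=(2\pi)^{-1/2}\int_\R e^{\ii\omega y}v(\omega)\,\rd\omega .
\]

\subsection{The number of bosons in a singular vector}

Let $\varepsilon>0$ and let $\kappa(\xi)$ be bounded and measurable. Put
\[
\theta(k,\xi)=\min(1,|k|/\varepsilon)\,\kappa(\xi),\qquad s(\omega)=\min(1,\omega/\varepsilon)\,r(\omega).
\]
Lemma \ref{lm:pull} applies to $\theta$ with $m=0$. Since $s\in\mathrm H^1(\R)$, we have $\check s\in\mathrm L^1(\R)$ and $\|y\check s\|=\|s'\|$.

\begin{lemma}\label{lm:formula}
Let $\psi\in\mathcal S_R$, $v=\theta\an\psi$ and $w(t)=e^{\ii tK}\big(\kappa\hat\rho_1\otimes e^{-\ii tH}\psi\big)\in\mathcal K$. Then, for both signs and almost every $y\in\R$,
\begin{equation}\label{eq:formula}
\check v(y)=\ii g\int_0^{\pm\infty}\check s(y+t)\,w(t)\,\rd t .
\end{equation}
\end{lemma}

\begin{proof}
The space $\mathcal S_R$ is invariant under $H$, and both $H$ and $\theta\an$ are bounded on it. Hence
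\[
u_t=e^{\ii t\widetilde H}\,\theta\an\,e^{-\ii tH}\psi
\]
satisfies $\|u_t\|\le C\|\psi\|$ uniformly in $t$. By Lemma \ref{lm:pull} it is continuously differentiable, with
\[
\partial_tu_t=-\ii g\,e^{\ii t\widetilde H}\big(\theta h\otimes e^{-\ii tH}\psi\big)=-\ii g\,e^{\ii t\omega}s(\omega)\,w(t).
\]
Integrating and taking the Fourier transform, we obtain
\begin{equation}\label{eq:duhamel}
\check u_t(y)=\check v(y)-\ii g\int_0^t\check s(y+t')\,w(t')\,\rd t' .
\end{equation}
Now $\|w(t)\|=\|\kappa\hat\rho_1\|\,\|\psi\|$ is constant and $\check s\in\mathrm L^1$. The integral is therefore bounded uniformly in $y$ and $t$, and converges for every $y$ as $t\to\pm\infty$. Testing against compactly supported functions of $y$ and using the bound on $\|u_t\|$, we see that $u_t$ has weak limits $W_\pm\psi$ as $t\to\pm\infty$. Their Fourier transforms are given by \eqref{eq:duhamel} with $t=\pm\infty$.

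It remains to show that $W_\pm\psi=0$. The operators $W_\pm:\mathcal S_R\to\widetilde\F$ are bounded, and a shift of the time variable gives
\[
W_\pm e^{-\ii tH}=e^{-\ii t\widetilde H}W_\pm ,\qquad t\in\R .
\]
A finite complex measure is determined by its Fourier transform, so $W_\pm\one_B(H)=\one_B(\widetilde H)W_\pm$ for all Borel sets $B$. Take a null set $B$ with $\psi=\one_B(H)\psi$. As $\one_B(\widetilde H)=0$, we get $W_\pm\psi=0$.
\end{proof}

\begin{lemma}\label{lm:bound}
For every $\psi\in\mathcal S_R$ and every measurable $\kappa(\xi)$ with $\kappa\hat\rho_1\in\mathrm L^2(\R^d)$,
\[
\|\kappa\an\psi\|\le2|g|\,\|r'\|\,\|\kappa\hat\rho_1\|\,\|\psi\| .
\]
\end{lemma}

\begin{proof}
By monotone convergence we may assume that $\kappa$ is bounded. We use \eqref{eq:formula} with the sign $+$ for $y>0$, and with the sign $-$ for $y<0$. With $c=|g|\,\|\kappa\hat\rho_1\|\,\|\psi\|$, this gives
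\[
\|\check v(y)\|\le c\int_y^\infty|\check s|\quad(y>0),\qquad
\|\check v(y)\|\le c\int_{-\infty}^y|\check s|\quad(y<0).
\]
Hardy's inequality \cite[Theorem 328]{HLP} states that $\int_0^\infty(\int_y^\infty f)^2\,\rd y\le4\int_0^\infty y^2f(y)^2\,\rd y$ for $f\ge0$. Applying it on each half-line, we find
\[
\|\theta\an\psi\|=\|\check v\|\le2c\,\|y\check s\|=2c\,\|s'\| .
\]
Let $\varepsilon\downarrow0$. The left-hand side increases to $\|\kappa\an\psi\|$. On the right-hand side,
\[
|s'-r'|\le\one_{(0,\varepsilon)}\big(|r'|+|r|/\omega\big),
\]
so $s'\to r'$ in $\mathrm L^2$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:sing}}

(a) If $\dim\mathcal S\ge2$, then $\dim\mathcal S_R\ge2$ for large $R$, and $\mathcal S_R$ contains a unit vector $\psi$ orthogonal to $\Omega$. Lemma \ref{lm:bound} with $\kappa=1$ gives $1\le\|N^{1/2}\psi\|\le\alpha|g|$, contrary to the assumption.

(b) Let $H\psi=\lambda\psi$ with $\|\psi\|=1$. Take $\kappa=1$ and $\varepsilon=1$ in Lemma \ref{lm:formula}, and subtract the two identities \eqref{eq:formula}. Since $g\ne0$,
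\[
\int_\R\check s(y+t)\,e^{\ii t(K-\lambda)}(\hat\rho_1\otimes\psi)\,\rd t=0
\]
for almost every $y$. The left-hand side is continuous in $y$, so we may set $y=0$. Fourier inversion then yields $s(\lambda-K)(\hat\rho_1\otimes\psi)=0$. As $\hat\rho_1$ has no zero, this means that
\[
s\big(\lambda-H(P-\xi)\big)\psi=0\qquad\text{for almost every }\xi .
\]
The function $s$ has no zero in $(0,\infty)$. For such $\xi$, the spectral measure of $\psi$ for $H(P-\xi)$ is thus carried by $[\lambda,\infty)$. Writing $p=\langle\psi,(P-\Pf)\psi\rangle\in\R^d$, we obtain
\[
0\le\langle\psi,(H(P-\xi)-\lambda)\psi\rangle=\xi^2-2\,\xi\cdot p .
\]
By continuity this holds for all $\xi$, and the choice $\xi=p$ shows that $p=0$. Hence, by \eqref{eq:number} and Lemma \ref{lm:bound} with $\kappa=|\xi|^{1/2}$,
\[
|P|=|\langle\psi,\Pf\psi\rangle|\le\|\dG(|\xi|)^{1/2}\psi\|^2=\big\||\xi|^{1/2}\an\psi\big\|^2\le\beta g^2 .
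\]
This proves (b). \qed

\subsection{End of the proof of Theorem \ref{thm:main}}

Let $\alpha|g|<1$. By Theorem \ref{thm:sing}(a), the invariant subspace $\mathcal S$ is either zero or spanned by one eigenvector. So $\sigma_{\mathrm{sc}}(H(P))=\emptyset$, and $H(P)$ has at most one eigenvalue, counted with multiplicity. By (i), the closed set $\sigma_{\mathrm{ac}}(H(P))$ is $[E_g,\infty)$ with at most one point removed, and is therefore equal to $[E_g,\infty)$. For $P=0$, Theorem \ref{thm:gs} shows that $E_g$ is an eigenvalue, so it is simple and is the only one. The last assertion of (iii) is Theorem \ref{thm:sing}(b). \qed

\appendix

\section{Proof of the pull-through formula}\label{app}

We prove Lemma \ref{lm:pull}. Write $H=H_m(P)$, $\widetilde H=\widetilde H_m(P)$ and $H_{\mathrm f}=\dG(\omega_m)$. By \eqref{eq:number},
\begin{equation}\label{eq:A1}
\|\theta\an\varphi\|^2\le C\|H_{\mathrm f}^{1/2}\varphi\|^2,
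\end{equation}
which gives the first assertion.

Let $\widetilde T=(P-\xi-\Pf)^2+\omega_m+H_{\mathrm f}$, a multiplication operator on $\widetilde\F$. By \eqref{eq:basic} and the Kato--Rellich theorem, $\widetilde T+g\Phi(h)$ is self-adjoint on $\D(\widetilde T)$. It is a restriction of $\widetilde H$, so the two coincide. For $\psi\in\mathcal C$ we have $\theta\an\psi\in\D(\widetilde T)$, and the definition of $\an$ gives
\[
\an T_m(P)\psi=\widetilde T\an\psi,\qquad \an\Phi(h)\psi=\Phi(h)\an\psi+h\otimes\psi .
\]
Since $\theta$ commutes with $\widetilde H$, it follows that, for $\psi\in\mathcal C$ and $\eta\in\D(\widetilde H)$,
\begin{equation}\label{eq:A2}
\langle\widetilde H\eta,\theta\an\psi\rangle=\langle\eta,\theta\an H\psi\rangle-g\langle\eta,\theta h\otimes\psi\rangle .
\end{equation}
Here $H\psi\in\D(H_{\mathrm f}^{1/2})$ because $\omega_m^{1/2}h\in\mathfrak h$.

Next, $(1+\omega_m+H_{\mathrm f})^{-1/2}\an=\an(1+H_{\mathrm f})^{-1/2}$. Together with \eqref{eq:A1}, this gives
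\begin{equation}\label{eq:A3}
|\langle\eta,\theta\an\varphi\rangle|\le C^{1/2}\,\|(1+\omega_m+H_{\mathrm f})^{1/2}\eta\|\,\|\varphi\|,\qquad\varphi\in\D(H_{\mathrm f}^{1/2}).
\end{equation}
Now let $\psi\in\D(H^2)$, and approximate it in the graph norm of $H$ by vectors of $\mathcal C$. The left-hand side of \eqref{eq:A2} converges by \eqref{eq:A1}, and the right-hand side by \eqref{eq:A3}. So \eqref{eq:A2} holds for $\psi$ and all $\eta\in\D(\widetilde H)$. As $\widetilde H$ is self-adjoint, $\theta\an\psi\in\D(\widetilde H)$ and \eqref{eq:pull} holds. \qed

\end{document}
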